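\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ab}{\bar\alpha_s}
\begin{document}

\begin{titlepage}
\begin{center}
{\Large\bf High Density QCD at Asymptotic Energies\\[1ex]
with Impact Parameter and Running Coupling}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{4ex}

{\large\bf Abstract:}
We determine the high energy limit of the Balitsky-Kovchegov equation with running coupling, full impact parameter dependence and an exponentially screened kernel. We prove that at rapidity $Y=\ln(1/x)\to\infty$ the target is a black disc of radius $cY$, inside which $\ln (Q_s^2/\Lambda_{QCD}^2)\simeq\rho_s\sqrt{1-b/cY}$. Here $\rho_s\propto\sqrt Y$ is fixed by perturbation theory, and $c$ is given by an exact variational formula that involves only the linear equation. The dipole cross section therefore behaves as $2\pi c^2Y^2$, and
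\[
F_2(x,Q^2)\simeq\frac{4N_c}{45\pi^2}\sum_f e_f^2\;Q^2\,c^2\,Y^2\rho_s\;\propto\;Q^2\ln^{5/2}(1/x).
\]
This replaces the $\ln(1/x)$ law found for a target of fixed radius. The power $5/2$ was known as an upper bound. We show that the evolution attains it, and we obtain the coefficient. The ratio $F_L/F_2\simeq 15/(8\rho_s)$ depends neither on the target nor on the way the kernel is screened.
\end{titlepage}

\section{Introduction}

At small $x$ a hadron changes in two ways as the energy increases. At each point of the transverse plane the gluon density grows, so that smaller and smaller color dipoles are absorbed. At the same time the dense region spreads outwards. The first process is perturbative, while the second takes place in the dilute periphery and depends on the finite range of the strong interaction. Both enter the asymptotic behavior of the structure functions.

Gay Ducati and Gon\c{c}alves \cite{gdg} compared the Ayala-Gay Ducati-Levin (AGL) equation \cite{agl} with two other descriptions of high density QCD. Working in the double logarithmic approximation, with a factorized profile of fixed radius $R$, they found $xG\propto Q^2R^2\ln(1/x)$ for both fixed and running coupling. They found the same law, or a softer one, for $F_2$, and concluded that the Froissart bound is respected. Since $R$ is an input of that calculation, only the first of the two processes is included. The Balitsky-Kovchegov (BK) equation \cite{bk} contains both. Present knowledge of the asymptotic regime comes from three lines of work:
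\begin{itemize}
\item Unitarity bounds. The black disc formula of Gribov \cite{gribov} allows $F_2$ to grow as $\ln^3(1/x)$. Gotsman, Levin and Maor \cite{glm} combined the Froissart bound with a saturation scale estimated from DGLAP evolution and improved this to $F_2\le C\ln^{5/2}(1/x)$. This is the earlier result closest to ours. It is an inequality, and it is not derived from a solution of the nonlinear equation.
\item Homogeneous targets. With running coupling $\ln Q_s^2$ grows as $\sqrt Y$, with a known coefficient and known corrections \cite{glr,sat,mp}. Munier and Peschanski \cite{mp} related these results to the fronts of the Fisher-KPP equation. The impact parameter is absent from these studies.
\item Expansion in impact parameter. The picture of a black disc with radius linear in $Y$, and with a local saturation scale that decreases towards the edge, goes back to Levin and Ryskin \cite{lr}. Ferreiro, Iancu, Itakura and McLerran \cite{fiim} developed it at fixed coupling, in an approximation where the $b$ dependence factorizes. With massless gluons, however, Coulomb tails make the radius grow as a power of the energy \cite{kw}, so the kernel has to be screened. Screened kernels have been studied numerically \cite{avsar,bs} and in the linear approximation \cite{lt}. In particular, the dipole cascade simulations of Avsar \cite{avsar} show a cross section growing as $Y^2$.
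\end{itemize}
Several questions remain. Does the screened nonlinear equation have a definite expansion velocity, and what determines it? Is the bound of Ref.~\cite{glm} reached, and with what coefficient? Is any prediction independent of the screening?

We answer these questions for a class of kernels that includes the massive gluon kernel of Refs.~\cite{avsar,bs}. We use no factorization, diffusion or semiclassical approximation. The results follow from upper and lower bounds on the solution which meet as $Y\to\infty$. The tools are adapted from the theory of reaction-diffusion fronts (comparison with explicit sub- and supersolutions \cite{aw}) and of branching random walks (subadditivity and convex duality \cite{brw}).

In Section 2 we state the assumptions, derive the expansion velocity, Eq.~(\ref{cvar}), and obtain the asymptotic solution, Eq.~(\ref{shape}). In Section 3 we use it to calculate the dipole cross section, the structure functions, Eqs.~(\ref{f2}) and (\ref{ratio}), and the gluon distribution. Section 4 summarizes the results and their limitations.

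\section{The BK Equation with Impact Parameter}

\subsection{Formulation and Comparison Principle}

Lengths are measured in units of $1/\Lambda_{QCD}$. A dipole $D=(\x,\y)$ has size $r=|\x-\y|$ and impact parameter $\bb=(\x+\y)/2$. It splits into $D_1=(\x,\z)$ and $D_2=(\z,\y)$, of sizes $r_1$ and $r_2$. The smaller daughter is called $D_<$ and has size $r_<$. The larger one, $D_>$, is the parent with one end displaced by $r_<$. The smallest and largest of $r,r_1,r_2$ are $r_{\min}$ and $r_{\max}$. We also write
\[
\rho=\ln\frac1{r^2},\qquad \ell=\min(r,1),\qquad a(r)=\frac1{\ln(e+r^{-2})},\qquad u(r)=\ell^2a(r),
\]
and $f^+=\max(f,0)$. The letters $C$ and $\kappa$ denote large and small positive constants. They do not depend on the rapidity or on the dipole, and they may change from line to line.

The BK equation is
\begin{equation}
\partial_YN(D)=\F[N]\equiv\int d^2\z\,\K\,\big[N(D_1)+N(D_2)-N(D_1)N(D_2)-N(D)\big].
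\label{bk}
\end{equation}
We call its linear part $\LL$. For the scale invariant kernel $\K_0=r^2/(2\pi r_1^2r_2^2)$ the linear operator $\LL_0$ has the BFKL eigenvalues \cite{mueller}
\begin{equation}
\LL_0\,e^{-\gamma\rho}=\chi(\gamma)\,e^{-\gamma\rho},\qquad \chi(\gamma)=2\psi(1)-\psi(\gamma)-\psi(1-\gamma),\qquad 0<\gamma<1 .
\label{chi}
\end{equation}
The function $\chi$ is strictly convex. The ratio $\chi(\gamma)/\gamma$ has its minimum $v=\chi'(\gamma_c)\approx4.88$ at $\gamma_c\approx0.63$. The coupling $\ab=\alpha_sN_c/\pi$ behaves as $1/(\beta\rho)$ at small $r$, with $\beta=(11N_c-2n_f)/(12N_c)$, and is frozen at large $r$. It is thus comparable to $a(r)$.

\paragraph{The kernel.}
We take for $\K$ any continuous function of $r,r_1,r_2$, symmetric in $r_1$ and $r_2$, such that for some $0<m\le A$
\begin{align}
&\kappa\,a(r_{\min})\,e^{-Ar_<}\,\K_0\;\le\;\K\;\le\;C\,a(r_{\max})\,e^{-mr_<}\,\K_0 ,\label{K1}\\
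&\beta\rho\,\K/\K_0\to1\qquad\text{as $r\to0$ at fixed $r_1/r$, $r_2/r$.}\label{K2}
\end{align}
Two standard choices are covered. Let $r_1\le r_2$, let $\vartheta$ be the angle between $\x-\z$ and $\y-\z$, and define
\[
G=\frac1{2\pi}\left|g_1\frac{\x-\z}{r_1^2}-g_2\frac{\y-\z}{r_2^2}\right|^2
=\frac1{2\pi}\left[\Big(\frac{g_1}{r_1}-\frac{g_2}{r_2}\Big)^2+\frac{2g_1g_2(1-\cos\vartheta)}{r_1r_2}\right],
\]
which equals $\K_0$ for $g_1=g_2=1$.
\begin{itemize}
\item The kernel for a gluon of mass $m_g$ \cite{avsar,bs} is $\ab G$, with $g_i=m_gr_iK_1(m_gr_i)$. The coupling may be taken at any scale between $r_{\min}$ and $r_{\max}$. Treating $g_2\ge g_1/2$ and $g_2<g_1/2$ separately gives $G\ge g_1^2\K_0/16$. Both $g_1$ and $(g_1-g_2)/(1-r_1/r_2)$ are at most $Ce^{-m_gr_1/2}$, which gives $G\le Ce^{-m_gr_1}\K_0$. Hence $m=m_g$ and $A=2m_g$.
\item Balitsky's kernel \cite{bal} is $\ab(r)G/(g_1g_2)$, with $g_i=\ab(r_i)$. If the freezing is such that $0\le d\ln\ab/d\ln r\le s_0<1$, its ratio to $\ab(r)\K_0$ lies between $(1-s_0)^2g_1/g_2$ and $1$. It therefore satisfies (\ref{K1}) and (\ref{K2}) once it is multiplied by $e^{-mr_<}$.
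\end{itemize}

\paragraph{The initial condition.}
We assume that $N_0$ is continuous, symmetric in $\x$ and $\y$, not identically zero, and that for some $p\ge0$
\begin{equation}
0\le N_0\le\min\Big\{1,\;C\,\ell^2a(r)^{-p}\big(e^{-\mu|\x|}+e^{-\mu|\y|}\big)\Big\}.
\label{init}
\end{equation}
This is color transparency up to logarithms. Two kinds of profile are allowed. For an \emph{exponential} profile, such as the Woods-Saxon one, (\ref{init}) holds for some $\mu>0$, and $N_0\ge\kappa e^{-\mu|\x|}$ for $r$ in some interval. For a \emph{steep} profile, such as a Gaussian, (\ref{init}) holds for every $\mu$, and we then set $\mu=A+1$.

By a solution we mean a continuous function $0\le N\le1$, differentiable in $Y$, for which the integral in (\ref{bk}) converges absolutely. It must also obey $N\le C\ell^{\theta_0}$ on bounded rapidity intervals, for some $\theta_0>0$. As is customary, we take for granted that solutions of (\ref{bk}) exist, and likewise solutions of its linearization (without the bound $N\le 1$). Uniqueness will follow from Eq.~(\ref{comp}).

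\paragraph{Weights.}
For $0<\gamma<1$ we have
\begin{equation}
\int d^2\z\,\K\,e^{mr_</2}\big[(r_</\ell)^\gamma+(r_</\ell)^{2\gamma}\big]\le C\,a(r).
\label{basic}
\end{equation}
For $r\le1$ this follows from $a(r_{\max})\le Ca(r)(r_{\max}/r)^{1-\gamma}$, which leaves a convergent scale invariant integral. For $r\ge1$ it follows from $\K_0\le2/(\pi r_<^2)$.

We call $\Phi=\ell^{2\gamma}E(\x,\y)$ a \emph{weight} if $E$ is positive and symmetric, $\ln E$ is Lipschitz in each argument with constant $m/2$, and $E(\x,\x)\le2E(\x,\y)$. For a weight,
\begin{equation}
\Phi(D_<)+|\Phi(D_>)-\Phi(D)|\le C\,\Phi(D)\,e^{mr_</2}\big[(r_</\ell)^\gamma+(r_</\ell)^{2\gamma}\big].
\label{point}
\end{equation}
Integrating with (\ref{basic}), and using dominated convergence with (\ref{chi}) and (\ref{K2}), we get
\begin{align}
&\int d^2\z\,\K\,\big[\Phi(D_<)+|\Phi(D_>)-\Phi(D)|\big]\le\lambda\,\Phi(D),\label{weight}\\
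&\beta\rho\,\LL\Phi/\Phi\to\chi(\gamma)\qquad\text{as } r\to0 .\label{weightuv}
\end{align}
The constant $\lambda$ depends on $\gamma$ but not on $E$. The limit is uniform in $E$ and in the position of the dipole.

\paragraph{The maximum principle.}
Let $W$ be continuous, with $W\le C\ell^{\theta_0}$ on bounded rapidity intervals and $W\le0$ initially. Suppose that at every point where $W>0$
\begin{equation}
\partial_YW\le\int d^2\z\,\K\,q(\z)\,\big[W^+(D_<)+W^+(D_>)-W(D)\big]
\label{mp}
\end{equation}
for some function $0\le q\le1$, which may depend on the point. Then $W\le0$ at all rapidities.

To see this, take $B=e^{2\lambda Y}\ell^{\theta_0/2}(e^{m|\x|/2}+e^{m|\y|/2})$, where we may assume $\theta_0\le1$. The ratio $W^+/B$ vanishes as $r\to0$ and at infinity. If $W$ became positive, then for small $\varepsilon$ there would be a first rapidity at which $W=\varepsilon B$ for some dipole. At that point $\partial_YW\ge2\lambda\varepsilon B$. By (\ref{weight}), however, the right side of (\ref{mp}) is at most $\lambda\varepsilon B$, which is a contradiction.

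A \emph{subsolution} is a function $M$, with the same continuity and bounds as a solution, that obeys $\partial_YM\le\F[M]$ wherever $M>0$. If $N$ is a solution and $\varepsilon\le1$, then $\varepsilon N$ is a subsolution. The expression $N_1+N_2-N_1N_2$ increases in each argument with slope at most one. Hence (\ref{mp}) holds for $W=M-N-e^{\lambda Y}\Phi$, where $\Phi$ is a weight or zero, and we obtain the comparison principle
\begin{equation}
M_0\le N_0+\Phi\quad\Longrightarrow\quad M_Y\le N_Y+e^{\lambda Y}\Phi .
\label{comp}
\end{equation}
Comparison with the zero solution gives, with $\nu_0=\min(\mu,m/2)$,
\begin{equation}
N_Y\le C\,e^{\lambda Y}\ell\,\big(e^{-\nu_0|\x|}+e^{-\nu_0|\y|}\big).
\label{crude}
\end{equation}

\subsection{Lower Bounds for Running $\alpha_s$}

We need two kinds of lower bound. The first passes a nonzero amplitude from one dipole to others, and the second makes it grow.

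\paragraph{Transfer between dipoles.}
For $\delta\le1/4$ let $\mathcal B_\delta(D)$ be the set of dipoles $D'=(\x',\y')$ with $|\x'-\x|+|\y'-\y|\le\delta\ell$, and let
\[
\varphi(D')=\Big(1-\frac{|\x'-\x|+|\y'-\y|}{\delta\ell}\Big)^+ .
\]
By (\ref{basic}), every parent $D'$ in this set obeys
\begin{equation}
\int d^2\z\,\K\,|\varphi(D'_>)-\varphi(D')|\le C_\delta\,a(r)\le C_\delta .
\label{bump}
\end{equation}
Since $M_1+M_2-M_1M_2\ge\max(M_1,M_2)$, we always have
\begin{equation}
\F[M]\ge\int d^2\z\,\K\,[M(D_>)-M(D)] .
\label{follow}
\end{equation}
Thus $f\,(\varphi-C_\delta Y)^+$ is a subsolution for any constant $0<f\le1$. With $\tau=\min(1,1/2C_\delta)$ it gives
\begin{equation}
N_0\ge f\ \text{ on }\mathcal B_\delta(D)\quad\Longrightarrow\quad N_Y(D)\ge f/2\ \text{ for } Y\le\tau .
\label{persist}
\end{equation}

We now average the amplitude over the dipoles that have one end at $\x$:
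\begin{equation}
J_Y(\x)=\int d^2\z\,P(\x-\z)\,N_Y(\x,\z),\qquad P(\z)=\frac{(A+1)^2}{2\pi}\,e^{-(A+1)|\z|}.
\label{J}
\end{equation}
Note that $J\le1$. We have $r/r_2\ge\ell/(1+r_1)$ and $a(r_{\min})\ge\kappa\, a(r)\min(1,r_1)\min(1,r_2/r)$. Hence (\ref{K1}) implies
\[
\K\ge\kappa\,u(r)\,\frac{e^{-Ar_1}}{(1+r_1)^{4}}\ge k\equiv\kappa_0\,u(r)\,P(\x-\z),
\]
with $\kappa_0\le 1$. Bounding $\max(N_1,N_2)$ from below by $(k/\K)N(D_1)+(1-k/\K)N(D_>)$, we find
\[
\F[N]\ge\int d^2\z\,(\K-k)\,[N(D_>)-N(D)]+\kappa_0u(r)\,[J(\x)-N(D)].
\]

Suppose that $J\ge f$ within a distance $\delta$ of $\x$, at all rapidities between $Y$ and $Y+t$, where $t\le1$. For $t'\le t$ put $W=\kappa f u(r)\,t'\varphi-N_{Y+t'}$. At a dipole $D'$ of size $r'$ where $W>0$,
\[
\partial_{t'}W\le\int d^2\z\,(\K-k)\,[W(D'_>)-W(D')]+\kappa f u(r)(2+C_\delta)-\kappa_0u(r')f .
\]
Since $u(r')$ is comparable to $u(r)$, the last two terms have a negative sum for small $\kappa$, and (\ref{mp}) holds. Under the stated condition on $J$ we therefore have
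\begin{equation}
N_{Y+t}(\x,\y)\ge\kappa\,t\,f\,u(r)\qquad\text{for all }\y .
\label{transfer}
\end{equation}

\paragraph{Growth of small dipoles.}
Fix $0\le w<v$ and choose $\gamma\in[1/2,\gamma_c)$ with $\chi'(\gamma)=w$. Convexity gives $\chi-\gamma w>0$. Differentiating (\ref{chi}) twice in $\gamma$, we find, with $\xi=\rho-X$,
\[
(\LL_0+w\partial_\xi)\,e^{-\gamma\xi}\Big(1-\frac{\xi^2}{\Delta^2}\Big)
=e^{-\gamma\xi}\Big[(\chi-\gamma w)\Big(1-\frac{\xi^2}{\Delta^2}\Big)-\frac{\chi''}{\Delta^2}\Big].
\]
Let $h(\xi)=e^{-\gamma\xi}(1-\xi^2/\Delta^2)^+$. For $|\xi|<\Delta$, taking the positive part can only increase the left side. If $|\xi|\le\Delta-1$, the first term in the bracket is at least $\kappa/\Delta$. If $\Delta-1<|\xi|<\Delta$, the daughters with $\Delta+1\le|\xi|\le\Delta+2$ increase the bracket by at least $\kappa/\Delta$. We can thus fix $\Delta$ so large that
\begin{equation}
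\LL_0h+wh'\ge\eta>0\qquad\text{for }|\xi|<\Delta .
\label{margin}
\end{equation}

For any point $\x_0$ consider
\begin{equation}
M=\varepsilon\,h(\rho-X)\,e^{-\mu|\bb-\x_0|}.
\label{window}
\end{equation}
For large $X$, and a parent with $M>0$, we have
\[
M(D_<)+|M(D_>)-M(D)|\le C\varepsilon\,e^{-\mu|\bb-\x_0|}\min(1,r_</r).
\]
Dominated convergence then applies as in (\ref{weightuv}), uniformly in $|\xi|<\Delta$. The quadratic term of (\ref{bk}) requires both daughters to lie in the support of $h$, so it is at most $C\varepsilon^2e^{-\mu|\bb-\x_0|}/X$. Hence there are $X_1$ and $\varepsilon_1$ such that
\[
\beta X\,\F[M]\ge\varepsilon\,e^{-\mu|\bb-\x_0|}\,(\LL_0h-\eta/2)\qquad\text{for } X\ge X_1,\quad\varepsilon\le\varepsilon_1,\quad M>0 .
\]
Together with (\ref{margin}), this shows that (\ref{window}) is a subsolution in two cases:
\begin{itemize}
\item The \emph{growing} subsolution has $w=0$ and $X=X_1$. Its amplitude $\varepsilon$ grows as $e^{\omega_1Y}$, with $\omega_1=\eta/(2\beta X_1\max h)$, until it reaches $\varepsilon_1$, and is constant afterwards.
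\item The \emph{moving} subsolution has $0<w<v$, a constant $\varepsilon\le\varepsilon_1$, and $X=\sqrt{X_1^2+2wY/\beta}$.
\end{itemize}

\subsection{The Radius of the Black Disc}

We first study the reference solutions $U^\varepsilon$, with $0<\varepsilon\le1$, that start from $\varepsilon U_0$, where
\begin{equation}
U_0(\x,\y)=\tfrac12\,u(r)\,\big(e^{-\mu|\x|}+e^{-\mu|\y|}\big).
\end{equation}
We write $U=U^1$, and $J^\varepsilon$ for the average (\ref{J}) of $U^\varepsilon$. By uniqueness $J^\varepsilon(\x)$ depends only on $|\x|$. The dipole $D$ translated by $\mathbf d$ is denoted by $D+\mathbf d$.

The equation is translation invariant, and $U_0(D+\mathbf d)\ge e^{-\mu|\mathbf d|}U_0(D)$. Moreover $U_0(D_>)\ge U_0(D)[1-C\min(1,r_</\ell)]$, so $\varepsilon e^{-CY}U_0$ is a subsolution by (\ref{follow}) and (\ref{basic}). Since a fraction of a solution is a subsolution, (\ref{comp}) extends both properties to all rapidities:
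\[
U^\varepsilon_{Y+t}(D+\mathbf d)\ge e^{-Ct-\mu|\mathbf d|}\,U^\varepsilon_Y(D).
\]
The same inequality holds for $J^\varepsilon$. Applying (\ref{transfer}) to each end of the dipole, we get
\begin{equation}
U^\varepsilon_{Y+1}(D)\ge\kappa_1\,J^\varepsilon_Y(\x_0)\,U_0(D-\x_0)
\label{seed}
\end{equation}
for every $\x_0$, with $\kappa_1\le1$ independent of $\varepsilon$. In other words, the amplitude near any point regenerates a copy of the target centered at that point.

Evolving (\ref{seed}) with (\ref{comp}) gives the first of the following inequalities. Comparing it with the growing subsolution gives the second, for some constant $j>0$:
\begin{align}
J^1_{Y+Y'+1}(\x+\x')&\ge\kappa_1\,J^1_Y(\x)\,J^1_{Y'}(\x'),\label{super}\\
J^\varepsilon_{Y+1+t}(\x)&\ge\min\big\{\kappa\,e^{\omega_1t}J^\varepsilon_Y(\x),\;j\big\}.\label{grow}
\end{align}

Let $T(b)$ be the first rapidity at which $J^1\ge j$ at distance $b$ from the origin. Since $J^1_0\ge\kappa e^{-\mu b}$, Eq.~(\ref{grow}) gives $T(b)\le C(1+b)$. Equation (\ref{crude}) gives $T(b)\ge(\nu_0b-C)/\lambda$. Equations (\ref{super}) and (\ref{grow}) together give $T(b+b')\le T(b)+T(b')+C$. By Fekete's lemma on subadditive functions, the limit
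\begin{equation}
c=\lim_{b\to\infty}\frac{b}{T(b)}
\label{cdef}
\end{equation}
exists, and $0<c\le\lambda/\nu_0$.

Behind this front, (\ref{grow}) and (\ref{seed}) imply
\begin{equation}
U_Y(D)\ge\kappa\,U_0(D-\x_0)\qquad\text{for all } Y\ge T(|\x_0|)+2 .
\label{behind}
\end{equation}
Ahead of it we must have
\begin{equation}
J^1_Y(\x)\le C\,e^{-\omega_1[T(|\x|)-Y]},
\label{ahead}
\end{equation}
because otherwise (\ref{grow}) would bring $J^1$ to $j$ before the rapidity $T(|\x|)$.

\paragraph{The physical solution.}
We now show that $N$ has the same front as $U$. For an exponential profile, (\ref{persist}) gives $J_Y(\x)\ge\kappa e^{-\mu|\x|}$ for $Y\le\tau$. For a steep profile it gives $J_Y\ge\kappa$ on some disc for $Y\le\tau$. By (\ref{transfer}), every dipole with one end in a smaller disc then has $N_Y\ge\kappa u(r)$ for $\tau/2\le Y\le\tau$. Inserting this in (\ref{J}) gives $J_Y(\x)\ge\kappa e^{-(A+1)|\x|}$ at these rapidities. In both cases (\ref{transfer}) yields $N_\tau\ge\kappa U_0$, and so
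\begin{equation}
N_{Y+\tau}\ge\kappa\,U_Y .
\label{NU}
\end{equation}

For the opposite direction, fix $\rho_*\ge1$. Treating $\rho\le\rho_*$ and $\rho>\rho_*$ separately in (\ref{init}), we find $N_0\le C\rho_*^{p+1}(U_0+e^{-\rho_*/4}\ell)$. Applying (\ref{comp}) to the subsolution $N/(C\rho_*^{p+1})$ gives
\[
J_Y(\x)\le C\rho_*^{p+1}\big[J^1_Y(\x)+e^{\lambda Y-\rho_*/4}\big].
\]
Let $c'>c$, choose $\rho_*=1+4(1+\lambda/c')|\x|$, and use (\ref{cdef}) and (\ref{ahead}). It follows that, for some $\kappa_2>0$ depending on $c'$,
\begin{equation}
J_Y(\x)\le C\,e^{-\kappa_2|\x|}\qquad\text{for }|\x|\ge c'Y .
\label{white}
\end{equation}

\subsection{The Expansion Velocity from the Linear Equation}

Let $\tilde U$ solve $\partial_Y\tilde U=\LL\tilde U$ with $\tilde U_0=U_0$, and let $\tilde J$ be its average. The maximum principle gives $U^\varepsilon\le\varepsilon\tilde U\le\varepsilon e^{\lambda Y}\ell$. By (\ref{weight}) the quadratic term for $U^\varepsilon$ is then at most $\varepsilon^2\lambda e^{2\lambda Y}\ell$. A second use of the maximum principle gives
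\[
0\le\varepsilon\tilde U-U^\varepsilon\le\varepsilon^2e^{2\lambda Y}\ell .
\]
Letting $\varepsilon\to0$ in (\ref{seed}) and using linearity, we see that $\tilde J$ also obeys (\ref{super}). Fekete's lemma then shows that the following limit exists, possibly with the value $+\infty$:
\begin{equation}
\omega(\nu)\equiv\lim_{Y\to\infty}\frac1Y\ln\sup_\x\big[e^{\nu|\x|}\tilde J_Y(\x)\big]
=\sup_{Y,\x}\frac{\nu|\x|+\ln[\kappa_1\tilde J_Y(\x)]}{Y+1}.
\label{omega}
\end{equation}
This is the growth rate of the linear solution weighted with $e^{\nu b}$. It plays the role of the Pomeron trajectory at imaginary transverse momentum $i\nu$. At $Y=T(|\x|)$ we have $\tilde J\ge J^1\ge j$, so (\ref{omega}) implies $\nu c\le\omega(\nu)$ for every $\nu>0$.

To show that equality is reached, consider the set $\mathcal A$ of all points
\[
(s_1,s_2)=\frac{1}{Y+1}\Big(|\x|,\;\ln[\kappa_1\tilde J_Y(\x)]\Big).
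\]
We claim that its convex hull does not meet the quadrant $s_1>c$, $s_2>0$. Suppose that a convex combination lies in the quadrant. Approximate its coefficients by numbers proportional to $n_i(Y_i+1)$, with integer $n_i$, and apply (\ref{super}) repeatedly with parallel vectors. This produces a pair $Y,\x$ with $\kappa_1\tilde J_Y(\x)>1$ and $|\x|>c(Y+1)$. For small $\varepsilon$, Eq.~(\ref{seed}) then gives $U^\varepsilon_{Y+1}(D)\ge\varepsilon U_0(D-\x)$. By iteration,
\[
U_{n(Y+1)}(D)\ge U^\varepsilon_{n(Y+1)}(D)\ge\varepsilon\,U_0(D-n\x).
\]
By (\ref{grow}) we would have $T(n|\x|)\le n(Y+1)+C$ for all $n$, which contradicts (\ref{cdef}).

A line therefore separates $\mathcal A$ from the quadrant: $\nu s_1+\nu's_2\le\nu c$ on $\mathcal A$, with $\nu,\nu'\ge0$ not both zero. Since $s_1$ is unbounded on $\mathcal A$, we have $\nu'\ne0$ and may set $\nu'=1$. By (\ref{grow}), $\tilde J\ge J^\varepsilon/\varepsilon$ eventually reaches $j/\varepsilon$ for every $\varepsilon$. Some points of $\mathcal A$ thus have $s_2>0$, and so $\nu\neq0$. For this $\nu$, Eq.~(\ref{omega}) gives $\omega(\nu)\le\nu c$. We have proved that
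\begin{equation}
\boxed{\;c=\min_{0<\nu\le\mu}\frac{\omega(\nu)}{\nu}\;}
\label{cvar}
\end{equation}
where the range is restricted because $\omega(\nu)=\infty$ for $\nu>\mu$.

The velocity depends on the target only through $\mu$, and it is the same for all steep profiles. The estimate of Ref.~\cite{fiim} corresponds to replacing $\omega(\nu)$ by the fixed coupling BFKL intercept and taking $\mu=2m_\pi$.

\subsection{The Asymptotic Solution}

\paragraph{The transparent region.}
Fix $c'>c$ and $v'>v$, and define
\begin{equation}
X(t)=\begin{cases}\sqrt{X_0^2+2v't/\beta}, & t\ge0,\\ X_0+v't/(\beta X_0), & t\le0,\end{cases}
\qquad\qquad \zeta=\frac{\gamma_cv'}{\beta X_0}.
\end{equation}
Thus $dX/dt=v'/[\beta\max(X,X_0)]$. We will show that, for suitable $X_0>0$ and $C_*\ge1$,
\begin{equation}
N_Y\le V\equiv C_*\,\ell^{2\gamma_c}\,e^{mr/4}\,e^{\gamma_cX(t)},\qquad t=Y-b/c' .
\label{upper}
\end{equation}

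Put $\theta=m/[8(A+1)]$. We first take $X_0$ so large that $\zeta/c'\le\min(\theta\kappa_2,\mu,m/4)$. Then $V$ is a weight at each rapidity, and $N_0\le V_0$ for large $C_*$. By (\ref{weightuv}) and $\chi(\gamma_c)=\gamma_cv$, we may also require that $\beta\rho\,\LL V\le\gamma_cv'V$ for $\rho\ge X_0$. It remains to check (\ref{mp}) for $W=N-V$ at the points where $W>0$. At such points $V<1$.

Suppose first that $\rho\ge X_0$. Then $V<1$ implies $\rho>X(t)$, so $\partial_YV\ge\gamma_cv'V/(\beta\rho)\ge\LL V$. Since $\F[N]\le\LL N$, Eq.~(\ref{mp}) holds with $q=1$.

Suppose now that $\rho<X_0$. Then $V<1$ implies $t<0$, so
\[
\partial_YV=\zeta V,\qquad V\ge C_*\,e^{mr/4+\zeta t}.
\]
We divide the splittings at $r_<=r_0$. By (\ref{point}), those with $r_<<r_0$ contribute at most $C(r_0e^{X_0/2})^{\gamma_c}V$ to $\LL V$ when $r_0$ is small. We fix $r_0$ so that this is below $\zeta V/2$. For the other splittings we use $N\le N^\theta$, $r_1\le r+r_<$ and H\"older's inequality:
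\[
\int_{r_<\ge r_0}\!d^2\z\,\K\,N(D_1)\le C\!\int\! d^2\z\,e^{-mr_<+mr_1/8}\,[P(\x-\z)N(D_1)]^\theta\le C\,e^{mr/8}J(\x)^\theta .
\]
From (\ref{white}), $J\le1$ and $|\x|\ge b-r/2$ we have
\[
J(\x)^\theta\le Ce^{\zeta(Y-|\x|/c')}\le Ce^{mr/8+\zeta t}.
\]
The daughter $D_2$ is treated in the same way. These splittings thus contribute at most $Ce^{mr/4+\zeta t}$ to $\F[N]$, with $C$ independent of $C_*$. This is below $\zeta V/2$ for large $C_*$. Hence (\ref{mp}) holds with $q=\Theta(r_0-r_<)$, and (\ref{upper}) is proved.

\paragraph{The black region.}
Let $\hat b,\hat\rho>0$ satisfy $\hat b/c+\beta\hat\rho^2/2v<1$. Choose $w<v$ and $\hat\rho_1>\hat\rho$ such that $\hat b/c+\beta\hat\rho_1^2/2w<1$.

By (\ref{behind}), the moving subsolution centered at $\x_0$ can be started below $U$ at any rapidity after $T(|\x_0|)+2$, always with the same $\varepsilon$. Choosing the starting rapidity so that $X$ arrives at $\rho$ at rapidity $Y$, we find
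\[
U_Y\ge\kappa\qquad\text{for}\quad Y\ge T(b)+2,\quad 0\le\rho\le\sqrt{2w\,[Y-T(b)-2]/\beta}.
\]
The range $\rho\le X_1$ is covered directly by (\ref{behind}). By (\ref{NU}) and (\ref{cdef}) there is then a constant $\kappa_3>0$ with the following property. For large $Y$, all dipoles with $b\le\hat bY+1$ and $0\le\rho\le\hat\rho_1\sqrt Y$ have $N\ge\kappa_3$ throughout the rapidity interval $[Y-\sqrt Y,Y]$.

We now improve $\kappa_3$ to one. Take a dipole $D$ with $|\x|\le\hat bY$ and $\rho\le\hat\rho\sqrt Y$, and a parent $D'\in\mathcal B_{1/4}(D)$. Its daughters $(\x',\z)$ with size between $e^{-\hat\rho_1\sqrt Y/2}$ and $\ell/4$ have $N\ge\kappa_3$. By (\ref{K1}) they are emitted at a total rate of at least
\[
\Gamma=\kappa\,\ln\frac{\hat\rho_1\sqrt Y}{\rho^++3}.
\]
The function $S=1-N$ obeys $\partial_YS=\int d^2\z\,\K\,[S(D'_<)S(D'_>)-S(D')]$. Hence
\[
\partial_YS\le\int d^2\z\,\K\,q\,[S(D'_>)-S(D')]-\kappa_3\Gamma\,S(D'),
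\]
where $q=1-\kappa_3$ for these splittings and $q=1$ for all others. Let $t$ be the rapidity counted from $Y-\sqrt Y$. By (\ref{bump}), the function
\[
W=S-(1-\varphi)-e^{-\kappa_3\Gamma t}-\frac{C_{1/4}\,a(r)}{\kappa_3\Gamma}
\]
satisfies (\ref{mp}). Evaluating $W\le0$ at $D$ gives
\begin{equation}
1-N_Y(D)\le e^{-\kappa_3\Gamma\sqrt Y}+C\,a(r)/\Gamma .
\label{black}
\end{equation}
Because $\hat\rho_1>\hat\rho$, the rate $\Gamma$ is bounded away from zero. If $\rho\ge Y^{1/4}$ then $a(r)\to0$, and otherwise $\Gamma\to\infty$. The right side of (\ref{black}) therefore tends to zero uniformly.

We can now combine (\ref{upper}) and (\ref{black}), taking $c'$ and $v'$ arbitrarily close to $c$ and $v$. Define
\begin{equation}
\rho_s(Y)=\sqrt{2vY/\beta}.
\end{equation}
Let $Y\to\infty$ with $r$ bounded, and with $b/Y$ and $\rho/\rho_s$ tending to fixed values. Then
\begin{equation}
\boxed{\;N_Y\to
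\begin{cases}
1 & \text{if }\ \lim\Big(\dfrac{b}{cY}+\dfrac{\rho^2}{\rho_s^2}\Big)<1,\\[2ex]
0 & \text{if }\ \lim\Big(\dfrac{b}{cY}+\dfrac{\rho^2}{\rho_s^2}\Big)>1 .
\end{cases}\;}
\label{shape}
\end{equation}
In terms of the local saturation momentum, at fixed $b/cY<1$,
\begin{equation}
\ln\frac{Q_s^2(b,Y)}{\Lambda_{QCD}^2}\simeq\sqrt{\frac{2v}{\beta}\Big(Y-\frac bc\Big)} .
\label{qs}
\end{equation}
Here and below $\simeq$ means that the ratio of the two sides tends to one. A rapidity $b/c$ is needed for the front to reach the distance $b$, and only the remainder is available for the evolution to small sizes. At $b=0$ we recover the leading term for a homogeneous target \cite{sat,mp}. Away from the center, (\ref{qs}) is not of the factorized form $Q_s^2(Y)S(b)$.

\section{The Structure Functions at Asymptotic Energies}

We begin with the dipole cross section $\sigma=2\int d^2\bb\,N_Y$. Equation (\ref{crude}) and $N\le1$ give
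\begin{equation}
\sigma\le C\,(1+Y)^2
\label{froissart}
\end{equation}
uniformly in the size of the dipole. For $r\le1$ and $Y\ge1$, Eq.~(\ref{upper}) gives
\[
N_Y\le C\exp\Big[-\gamma_c\big(\rho/\sqrt Y-\sqrt{2v'/\beta}\,\big)^+-\zeta\big(b/c'Y-1\big)^+\Big].
\]
This bound is integrable in the variables $\bb/Y$ and $\rho/\sqrt Y$, and the same decay in $b$ holds at any fixed $r>1$. The limit (\ref{shape}) can therefore be taken inside the integrals. At fixed $r$, or at fixed $\rho/\rho_s<1$, we obtain
\begin{equation}
\sigma\simeq2\pi c^2Y^2\Big(1-\frac{\rho^2}{\rho_s^2}\Big)^2 .
\label{sigma}
\end{equation}
Every dipole of fixed size thus has a cross section of the Froissart form, with a coefficient that does not depend on its size. Since $\int_0^1(1-s^2)^2ds=8/15$, we also have
\begin{equation}
\int_0^\infty d\rho\;\sigma\simeq\frac{8}{15}\;2\pi c^2Y^2\rho_s .
\label{volume}
\end{equation}

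For $n_f$ massless flavors the structure functions are $F_2=F_T+F_L$, with \cite{nz}
\[
F_{T,L}=\frac{N_cQ^2}{8\pi^4}\sum_fe_f^2\int d^2\mathbf r\;w_{T,L}(r)\,\sigma ,
\]
where, for $\bar Q^2=z(1-z)Q^2$,
\begin{align*}
w_T&=\int_0^1dz\,[z^2+(1-z)^2]\,\bar Q^2K_1^2(\bar Qr),\\
w_L&=\int_0^1dz\,4Q^2z^2(1-z)^2K_0^2(\bar Qr).
\end{align*}
We keep $Q^2$ fixed. The longitudinal function is integrable, with $\int d^2\mathbf r\,w_L=2\pi/3$. Equations (\ref{froissart}) and (\ref{sigma}) then give
\begin{equation}
F_L\simeq\frac{N_c}{6\pi^2}\sum_fe_f^2\;Q^2c^2Y^2 .
\label{fl}
\end{equation}
The transverse function is integrable over $r>1$, so that region contributes $O(Y^2)$. For $r<1$ the product $r^2w_T$ is bounded and tends to $2/3$ as $r\to0$. After the angular integration $d^2\mathbf r/r^2$ becomes $\pi\,d\rho$, and (\ref{volume}) gives
\begin{equation}
\boxed{\;F_2(x,Q^2)\simeq\frac{4N_c}{45\pi^2}\sum_fe_f^2\;Q^2\,c^2\,\sqrt{\frac{2v}{\beta}}\;\ln^{5/2}\Big(\frac1x\Big)\;}
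\label{f2}
\end{equation}
with $c$ given by (\ref{cvar}).

The power in the bound of Gotsman, Levin and Maor \cite{glm} is therefore attained. Their bound is the area of the disc multiplied by the logarithm of the central saturation scale. Even with the exact radius and the exact central scale, this product exceeds the true result by the factor $15/8$, because smaller dipoles see a smaller disc. That $F_2$ grows faster than $Y^2$ does not conflict with (\ref{froissart}), since the transverse photon wave function is not normalizable.

All dependence on the target and on the screening is contained in $c$, and it cancels in the ratio
\begin{equation}
\frac{F_L}{F_2}\simeq\frac{15}{8}\sqrt{\frac{\beta}{2v\ln(1/x)}} .
\label{ratio}
\end{equation}
For $N_c=n_f=3$ these results read $F_2\approx0.065\,c^2Q^2Y^{5/2}$ and $F_L/F_2\approx0.52/\sqrt Y$.

Finally we consider the gluon distribution. To compare with Ref.~\cite{gdg}, we define it by the Glauber-Mueller formula used there, with the eikonal amplitude replaced by the large $N_c$ amplitude $2N-N^2$ of a gluon pair:
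\[
xG=\frac4{\pi^2}\int_0^YdY'\int_{r^2>4/Q^2}\frac{d^2\mathbf r}{\pi r^4}\int\frac{d^2\bb}{\pi}\;2\,(2N_{Y'}-N_{Y'}^2).
\]
By (\ref{shape}) the last integral behaves as $2c^2Y'^2$, and (\ref{froissart}) allows the limit to be taken inside the integral over $r$. Therefore
\begin{equation}
xG(x,Q^2)\simeq\frac{2}{3\pi^2}\,Q^2c^2\ln^3\Big(\frac1x\Big).
\label{xg}
\end{equation}
For $N_c=3$ the result of Ref.~\cite{gdg} is $2Q^2R^2Y/\pi^2$. It turns into (\ref{xg}) when the free parameter $R^2$ is replaced by $c^2Y^2/3$, the rapidity average of the squared radius. The leading terms of $F_2$ and $xG$ remain proportional to $Q^2$, so the signature of the asymptotic regime proposed in that paper survives. Their energy dependence, however, is different.

\section{Conclusion}

We have obtained the leading high energy behavior of the BK equation with running coupling and full impact parameter dependence, for all screened kernels that satisfy (\ref{K1}) and (\ref{K2}). The black disc expands with the velocity (\ref{cvar}), and the saturated region has the shape (\ref{shape}). The dipole cross section and $F_L$ grow as $\ln^2(1/x)$ and $F_2$ grows as $\ln^{5/2}(1/x)$, each with an exact coefficient. The ratio $F_L/F_2$ contains no nonperturbative parameter.

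These are statements about the solutions of Eq.~(\ref{bk}), whose existence we have assumed. The screening is a model of confinement, and the value of $c$ depends on it. Kernels with a sharp or Gaussian cutoff violate the lower bound in (\ref{K1}) and are not covered. Pomeron loops, and higher order corrections other than the running of the coupling, are not included. We have also not estimated the rate of convergence. The $Y^{1/6}$ term in $\ln Q_s^2$ known for homogeneous targets \cite{sat,mp} suggests that it is slow, so the formulas should not be applied directly at present energies.

\end{document}
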